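\documentclass[acmlarge]{acmart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathpartir}
\usepackage{stmaryrd}
\usepackage{enumitem}

\newcommand{\TT}{\mathsf{MLTT}^{j}}
\newcommand{\WA}{\mathsf{ZF}+\mathsf{WA}_0}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Se}{\mathsf{Set}}
\newcommand{\Vs}{\mathsf{V}}
\newcommand{\Wt}{\mathsf{W}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\nrec}{\mathsf{natrec}}
\newcommand{\wrec}{\mathsf{wrec}}
\newcommand{\wsup}{\mathsf{sup}}
\newcommand{\abort}{\mathsf{abort}}
\newcommand{\idx}{\mathsf{idx}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ap}{\mathbin{\triangleright}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\intp}[1]{\llbracket #1\rrbracket}
\newcommand{\er}[1]{\lfloor #1\rfloor}

\setcopyright{none}

\begin{document}

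\title{Universe Shifts as a Modality: A Normalizing Type Theory with Large Cardinal Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study a modality that acts on the universes of Martin-L\"of type theory: any
  variable may be used with the universe levels in its type shifted up. The resulting
  theory has no axioms and no impredicative sort. We prove that it is equiconsistent
  with $\mathsf{ZF}$ plus the Wholeness Axiom $\mathsf{WA}_0$, and that it is strongly
  normalizing exactly when this set theory is $1$-consistent. A rank-into-rank
  embedding therefore yields normalization, canonicity and decidable conversion,
  while a measurable cardinal does not suffice even for consistency.
\end{abstract}

\maketitle

\section{Introduction}

Normalization for modal dependent type theories is by now well understood. Hu and
Pientka~\cite{hp} prove it uniformly for Kripke-style $K$, $T$, $K4$ and $S4$ with a
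cumulative hierarchy of universes, and Gratzer~\cite{gratzer} proves it for
multimodal type theory. In these systems the modality may be read as the identity, so
it adds no logical strength. This leaves open whether a modality that is given by
structural rules alone, and that computes, can make a type theory stronger, and by
how much.

We answer this question with the modality whose worlds are the universe levels
themselves. It takes a predicative type theory to the top of the usual large cardinal
hierarchy, and we determine its strength exactly.

\subsection{Universe Shift by Axioms}

For a closed type $A$, let $\square A$ be the result of replacing each $\Se_i$ in $A$
by $\Se_{i+1}$. A closed term of type $A$ can be shifted in the same way, so $\square$
admits necessitation. This is typical ambiguity. McBride~\cite{mcbride} proposed it
as a form of universe polymorphism for global definitions, now called
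\emph{displacement}~\cite{ham,stratt}. The axiom $K$ holds on the nose, since
$\square(A\to B)$ is $\square A\to\square B$. We add persistence:
\[
  R : A \to \square A .
\]
In other words, we allow displacement of \emph{bound} variables. If $x:A$, then
$x^j:\square A$. For example, with $I:=\Pi(A:\Se_0).A\to A$ we can type the
self-application
\[
  \lambda(f:I).\,f^j\ I\ f \;:\; I\to I .
\]
If $A$ is open, then $\square A$ also replaces each free variable $y$ by $y^j$.

\subsection{Shifting under Binders}

To substitute a term for $x$ in $x^j$ we must shift that term, and it may contain
shifts of its own. The obvious rule says that the shift of $\lambda y.y^j$ is
$\lambda y.y^j$. We show that this rule is inconsistent. As with the modal
transformations of Kripke-style systems~\cite{dp,hp}, the operation has to change when
it passes a binder. The correct result is $\lambda y.y^{j\ap j}$, where $j\ap j$ is a
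new shift. Compatibility with substitution then asks for the law
\[
  a\ap(b\ap c)=(a\ap b)\ap(a\ap c).
\]
This is the left distributive law, which Laver~\cite{laver} showed to govern
elementary embeddings $V_\lambda\to V_\lambda$.

\subsection{Systems with Elementary Embeddings}

The known strong extensions of Martin-L\"of type theory, such as Setzer's Mahlo
universe~\cite{setzer}, stay below second-order arithmetic; see~\cite{rathjen}. The
impredicative Calculus of Inductive Constructions has a model in $\mathsf{ZFC}$ with
countably many inaccessibles~\cite{werner}. Stronger principles can of course be
postulated, but postulates have no reduction rules and leave the normalization
problem unchanged.

On the set-theoretic side, Corazza's Wholeness Axiom~\cite{corazza} asserts a
nontrivial elementary embedding $j:V\to V$, without Replacement for formulas that
mention $j$. We use Hamkins's weak form $\mathsf{WA}_0$~\cite{hamkins}, over
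$\mathsf{ZF}$. The work closest to our lower bound is that of Jeon and
Matthews~\cite{jm}. They show that a critical point over a weak constructive set
theory satisfies power set and full separation, and that $\mathsf{CZF}$ with a
Reinhardt set proves the consistency of $\mathsf{ZF}$ with the Wholeness Axiom.
Section~\ref{sec:critical} uses their idea. In their setting the embedding and its
critical point are postulated. Here both are constructed from the variable rule, the
embedding computes, and there is a matching upper bound.

\subsection{Contributions}

In this paper, we
\begin{itemize}
\item define $\TT$, a type theory with $\Pi$, $\Sigma$, $\Wt$, natural numbers,
  cumulative universes and shifted variables, and prove confluence and subject
  reduction;
\item show that the variant in which shifts are just numbers is inconsistent
  (Theorem~\ref{thm:naive});
\item prove that $\TT$ is consistent if and only if $\WA$ is
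  (Theorem~\ref{thm:con});
\item prove that $\TT$ is strongly normalizing if and only if $\WA$ is
  $1$-consistent (Theorem~\ref{thm:sn});
\item deduce normalization, canonicity and decidable conversion from a
  rank-into-rank embedding, and show that a measurable cardinal is not enough
  (Corollary~\ref{cor:main}).
\end{itemize}
As far as we know, this is the first axiom-free type theory whose normalization
theorem needs cardinals beyond a measurable. We treat $\beta$-conversion only, and we
do not discuss $\eta$-laws, identity types or type checking algorithms. Our metatheory
is $\mathsf{ZF}$.

\section{Type Theory with Universe Shifts}

In this section, we give the syntax of $\TT$, the operations on it, and its typing
rules.

\subsection{Shifts and Terms}

An \emph{LD-monoid}~\cite{laver,dehornoy} is a monoid with a second operation $\ap$
such that
\begin{mathpar}
  1\ap a=a \and a\ap 1=1 \and (ab)\ap c=a\ap(b\ap c) \and
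  a\ap(bc)=(a\ap b)(a\ap c) \and ab=(a\ap b)a .
\end{mathpar}
The third and fifth laws imply left distributivity. Let $\mathcal M$ be the free
LD-monoid on one generator $j$. Its elements $a,b,m,n$ are the \emph{shifts}.
Sections~2, 3 and~5 apply equally to any LD-monoid generated by $j$.

\begin{lemma}\label{lem:directed}
  For every $m$ there are $k,l\in\mathbb N$ with $mj^k=j^l$.
\end{lemma}
\begin{proof}
  This holds for $1$ and $j$. If $aj^k=j^l$ and $bj^{k'}=j^{l'}$, then
  $abj^{k+k'}=j^{l+l'}$ and
  $(a\ap b)j^{l+k'}=(a\ap b)aj^{k+k'}=abj^{k+k'}=j^{l+l'}$.
\end{proof}

Variables and universes are annotated with shifts:
\begin{align*}
  t,u,A,B,P,\ldots ::= {}& x^m \mid \Un_m \mid \Pi(x:A).B \mid \lambda(x:A).t \mid t\ u\\
  {}\mid{}& \Sigma(A,B)\mid (t,u)\mid \pi_1t\mid \pi_2t
   \mid \Wt(A,B)\mid \wsup(B,u,f)\mid \wrec(P,s,t)\\
  {}\mid{}& \Nat\mid 0\mid \suc\,t\mid \nrec(P,z,s,t)\mid \bot\mid \abort(P,t).
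\end{align*}
Only $\Pi$ and $\lambda$ bind variables; the other formers take their families as
functions. We identify terms up to renaming of bound variables. We write $x$ for
$x^1$, and $\Se_i$ for $\Un_{j^i}$.

\subsection{Modal Transformation}

The transformation $t\{a/X\}$ shifts $t$ by $a$. The set $X$ records the variables
whose binders have been passed.

\begin{definition}
  \begin{align*}
    x^m\{a/X\} &:= \begin{cases} x^{a\ap m}&\text{if }x\in X\\ x^{am}&\text{if }x\notin X\end{cases}\\
    \Un_m\{a/X\} &:= \Un_{am}\\
    (\lambda(x:A).t)\{a/X\} &:= \lambda(x:A\{a/X\}).\,t\{a/X,x\}
  \end{align*}
  The clause for $\Pi$ is like that for $\lambda$, and the operation commutes with
  all other formers. We write $a\cdot t$ when $X$ is empty, and $a\ap t$ when $X$
  contains all variables.
\end{definition}
The modality of the introduction is $\square A:=j\cdot A$.

\begin{lemma}\label{lem:mot}
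  We have $t\{1/X\}=t$, \ $a\cdot(b\cdot t)=(ab)\cdot t$, \ and \
  $(m\cdot t)\{a/X\}=(a\ap m)\cdot(t\{a/X\})$.
\end{lemma}
\begin{proof}
  Compare what the two sides do to an annotation $n$ in $t$. The first two equations
  follow from associativity, $1\ap n=n$ and $a\ap(b\ap n)=(ab)\ap n$. For the third, we
  need $amn=(a\ap m)an$ at universes and at free variables outside $X$, \
  $a\ap(mn)=(a\ap m)(a\ap n)$ at free variables in $X$, and left distributivity at
  bound variables.
\end{proof}

\subsection{Term Substitution}

Capture-avoiding substitution is defined as usual, except that
\[
  x^m[u/x]:=m\cdot u .
\]

\begin{lemma}\label{lem:subst}
  The following equations hold.
  \begin{enumerate}
  \item $t[u/x]\{a/X\}=t\{a/X,x\}[u\{a/X\}/x]$.
  \item $t\{a/X\}[u/x]=t[u/x]\{a/X\}$, if $X$ contains neither $x$ nor a free
    variable of $u$.
  \item $t[u/x][s/y]=t[s/y][u[s/y]/x]$, if $x\neq y$ and $x$ is not free in $s$.
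  \end{enumerate}
\end{lemma}
\begin{proof}
  By induction on $t$. The only new case is $t=x^m$. There (1) is the third equation
  of Lemma~\ref{lem:mot}, (2) is the second, and (3) is
  $(m\cdot u)[s/y]=m\cdot(u[s/y])$, an instance of (2).
\end{proof}

\subsection{Term Equivalence}

Reduction is the closure under all term formers of the usual rules:
\begin{mathpar}
  (\lambda(x:A).t)\ u\to t[u/x] \and \pi_i(t_1,t_2)\to t_i \and
  \nrec(P,z,s,0)\to z \and
  \nrec(P,z,s,\suc\,t)\to s\ t\ \nrec(P,z,s,t) \and
  \wrec(P,s,\wsup(B,u,f))\to s\ u\ f\ (\lambda(y:B\,u).\wrec(P,s,f\,y)).
\end{mathpar}
Conversion $\approx$ is the equivalence relation that it generates.

\subsection{Typing Rules}

The variable rule is the only unusual one.
\begin{mathpar}
  \inferrule{ }{\vdash\cdot}\and
  \inferrule{\Gamma\vdash A:\Un_m}{\vdash\Gamma,x:A}\and
  \inferrule{\vdash\Gamma\\ x:A\in\Gamma}{\Gamma\vdash x^m:m\cdot A}\and
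  \inferrule{\vdash\Gamma}{\Gamma\vdash\Un_m:\Un_{mj}}\and
  \inferrule{\Gamma\vdash A:\Un_m}{\Gamma\vdash A:\Un_{mj}}\and
  \inferrule{\Gamma\vdash t:A\\ \Gamma\vdash B:\Un_m\\ A\approx B}{\Gamma\vdash t:B}\and
  \inferrule{\Gamma\vdash A:\Un_m\\ \Gamma,x:A\vdash B:\Un_m}{\Gamma\vdash\Pi(x:A).B:\Un_m}\and
  \inferrule{\Gamma\vdash\Pi(x:A).B:\Un_m\\ \Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda(x:A).t:\Pi(x:A).B}\and
  \inferrule{\Gamma\vdash t:\Pi(x:A).B\\ \Gamma\vdash u:A}{\Gamma\vdash t\ u:B[u/x]}
\end{mathpar}
In the remaining rules we omit the well-formed context $\Gamma$. The rules that
mention $A$ and $B$ have the further premises $A:\Un_m$ and $B:A\to\Un_m$.
\begin{mathpar}
  \inferrule{ }{\Sigma(A,B):\Un_m}\and
  \inferrule{t:A\\ u:B\,t}{(t,u):\Sigma(A,B)}\and
  \inferrule{t:\Sigma(A,B)}{\pi_1t:A}\and
  \inferrule{t:\Sigma(A,B)}{\pi_2t:B\,(\pi_1t)}\and
  \inferrule{ }{\Wt(A,B):\Un_m}\and
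  \inferrule{u:A\\ f:B\,u\to\Wt(A,B)}{\wsup(B,u,f):\Wt(A,B)}\and
  \inferrule{P:\Wt(A,B)\to\Un_n\\ t:\Wt(A,B)\\\\
    s:\Pi(x:A).\Pi(f:B\,x\to\Wt(A,B)).(\Pi(y:B\,x).P\,(f\,y))\to P\,\wsup(B,x,f)}
    {\wrec(P,s,t):P\,t}\and
  \inferrule{ }{\Nat:\Un_m}\and \inferrule{ }{0:\Nat}\and
  \inferrule{t:\Nat}{\suc\,t:\Nat}\and
  \inferrule{ }{\bot:\Un_m}\and
  \inferrule{P:\Un_n\\ t:\bot}{\abort(P,t):P}\and
  \inferrule{P:\Nat\to\Un_n\\ z:P\,0\\ s:\Pi(x:\Nat).P\,x\to P\,(\suc\,x)\\ t:\Nat}
    {\nrec(P,z,s,t):P\,t}
\end{mathpar}
By Lemma~\ref{lem:directed}, every type lies in some $\Se_i$, so any two types have a
common universe. We call $\TT$ \emph{consistent} if $\bot$ has no closed term.

\section{Syntactic Properties of \texorpdfstring{$\TT$}{the Theory}}

In this section, we check that the standard syntactic theory survives the new variable
rule. No large cardinals are involved yet.

\begin{lemma}[Confluence]\label{lem:cr}
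  Reduction is preserved by transformations and substitutions, and it is confluent.
\end{lemma}
\begin{proof}
  The $\beta$-rule is preserved by Lemma~\ref{lem:subst}(1) and (3). The other rules are
  preserved because $a\ap1=1$. The same equations show that parallel reduction
  $\Rightarrow$ is preserved by transformations, and hence that $t\Rightarrow t'$ and
  $u\Rightarrow u'$ imply $t[u/x]\Rightarrow t'[u'/x]$. The rules are left-linear and do not
  overlap. So, as in~\cite{takahashi}, every parallel reduct of $t$ reduces in one
  parallel step to the complete development of $t$.
\end{proof}

\begin{lemma}\label{lem:struct}
  Weakening is admissible, and the following hold.
  \begin{enumerate}
  \item If $\Gamma,\Delta\vdash t:A$ and $X$ is the set of variables declared in
    $\Delta$, then $\Gamma,\Delta\{a/X\}\vdash t\{a/X\}:A\{a/X\}$. In particular,
    $\Gamma\vdash t:A$ implies $\Gamma\vdash a\cdot t:a\cdot A$.
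  \item If $\Gamma,x:A,\Delta\vdash t:B$ and $\Gamma\vdash u:A$, then
    $\Gamma,\Delta[u/x]\vdash t[u/x]:B[u/x]$.
  \item A type in a context may be replaced by a convertible well-formed type.
  \item If $\Gamma\vdash t:A$, then $\Gamma\vdash A:\Un_m$ for some $m$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By induction on derivations, using Lemmas~\ref{lem:subst} and~\ref{lem:cr} for
  application and conversion. The universe rules are preserved in (1) because
  $a(mj)=(am)j$. It remains to consider $y^m:m\cdot C$, for a declaration $y:C$.
  \begin{enumerate}
  \item If $y\in X$, then $y^{a\ap m}$ has type $(a\ap m)\cdot(C\{a/X\})$, which is
    $(m\cdot C)\{a/X\}$. Otherwise $C$ has no free variable in $X$, and $y^{am}$ has
    type $(am)\cdot C=(m\cdot C)\{a/X\}$.
  \item If $y=x$, then $m\cdot u:m\cdot A$ by (1) and weakening. Otherwise use
    $(m\cdot C)[u/x]=m\cdot(C[u/x])$.
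  \item If $C\approx C'$, then $m\cdot C\approx m\cdot C'$, and $m\cdot C$ is a type by (1).
  \item Again $m\cdot C$ is a type by (1). \qedhere
  \end{enumerate}
\end{proof}

An \emph{elimination context} is given by
\[
  E::=[\,]\mid E\ u\mid\pi_iE\mid\wrec(P,s,E)\mid\nrec(P,z,s,E)\mid\abort(P,E),
\]
and a term of the form $E[x^m]$ is \emph{neutral}.

\begin{lemma}[Subject reduction and canonical forms]\label{lem:sr}
  If $\Gamma\vdash t:T$ and $t\to t'$, then $\Gamma\vdash t':T$. A normal term of type
  $\bot$ is neutral. A normal term of type $\Nat$ is neutral, $0$, or a successor.
\end{lemma}
\begin{proof}
  A derivation of $t:T$ consists of the rule for the outermost former of $t$, with
  conclusion $t:T_0$, followed by conversion and cumulativity. By confluence, type
  formers are injective and distinct up to $\approx$. Hence $T_0\approx T$ unless both are
  convertible to universes. It suffices to show $t':T_0$, and then to repeat the final
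  steps.

  Suppose $t=(\lambda(x:A').s)\ u$ with $u:A$ and $T_0=B[u/x]$. The abstraction was
  introduced at a type $\Pi(x:A').B'\approx\Pi(x:A).B$. Thus $u:A'$, and
  $s[u/x]:B'[u/x]\approx T_0$ by Lemma~\ref{lem:struct}. For the other redexes,
  injectivity likewise gives the arguments of the constructor the types that the
  eliminator expects, and the contractum is typed directly. Steps inside subterms
  follow from the induction hypothesis, conversion and
  Lemma~\ref{lem:struct}(3,4).

  Finally, suppose that the principal argument of a well-typed elimination is neither
  a variable nor an elimination. By the first paragraph it is a constructor of the
  matching type, so the elimination is a redex. Hence normal well-typed eliminations are
  neutral, and the claims about $\bot$ and $\Nat$ follow.
\end{proof}

The \emph{erasure} $\er t$ drops the annotations on variables and universes. We have
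$\er{t\{a/X\}}=\er t$ and $\er{t[u/x]}=\er t[\er u/x]$. Consequently the reduction
steps of $\er t$ are exactly the erasures of those of $t$.

\section{Realizability Model}\label{sec:model}

In this section, we interpret $\TT$ in set theory. A shift acts on values as an
elementary embedding, and it acts on realizers as the identity.

\subsection{The Wholeness Axiom}

The theory $\WA$ has the symbols $\in$ and $j$. Its axioms are:
\begin{itemize}
\item $\mathsf{ZF}$, with the schemes restricted to $\in$-formulas;
\item \emph{elementarity}: $\varphi(\vec x)\leftrightarrow\varphi(j\vec x)$ for each
  $\in$-formula $\varphi$;
\item \emph{amenability}: $j\rest x$ is a set, for every set $x$;
\item \emph{nontriviality}: $jx\neq x$ for some $x$.
\end{itemize}
The rest of this section takes place in $\WA$. Statements about shifts, annotated terms
and derivations are schemes, with one proof in $\WA$ for each instance.

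Call a definable class function an \emph{embedding} if it is total, elementary and
amenable. Embeddings are closed under composition. Following Laver~\cite{laver}, put
$a\ap b:=\bigcup_\alpha a(b\rest V_\alpha)$.

\begin{lemma}\label{lem:emb}
  If $a$ and $b$ are embeddings, then so is $a\ap b$, and
  \begin{equation}\label{eq:ap}
    a(b\rest x)=(a\ap b)\rest a(x)\qquad\text{for every set }x.
  \end{equation}
  Embeddings satisfy the laws of an LD-monoid.
\end{lemma}
\begin{proof}
  By elementarity, the sets $a(b\rest V_\alpha)$ form a chain of functions with domains
  $V_{a(\alpha)}$. We have $a(\alpha)\ge\alpha$, because $a\rest(\alpha+1)$ is an increasing
  set function. So $a\ap b$ is total and amenable, and \eqref{eq:ap} follows by
  choosing $V_\alpha\supseteq x$. For $g=b\rest V_\alpha$, the statement
  $\forall\vec x\in\mathrm{dom}\,g.\,(\varphi(\vec x)\leftrightarrow\varphi(g\vec x))$ is a true
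  $\in$-formula. So it holds of $a(g)$, and $a\ap b$ is elementary.

  The unit laws are clear. Equation~\eqref{eq:ap} at a singleton gives
  $ab=(a\ap b)a$. Applying \eqref{eq:ap} twice to $a(b(c\rest V_\alpha))$ gives
  $(ab)\ap c=a\ap(b\ap c)$. Finally, $(bc)\rest V_\alpha=(b\rest y)\circ(c\rest V_\alpha)$, where $y$ is
  the range of $c\rest V_\alpha$, and applying $a$ gives $a\ap(bc)=(a\ap b)(a\ap c)$.
\end{proof}
Thus every shift $m\in\mathcal M$ denotes an embedding, which we also write $m$.

Call a limit ordinal $\delta>\omega$ \emph{inaccessible} if every function from an element
of $V_\delta$ into $V_\delta$ belongs to $V_\delta$.

\begin{lemma}\label{lem:crit}
  There is a least ordinal $\kappa$ moved by $j$. For every shift $m$, the ordinal
  $m(\kappa)$ is inaccessible and $m(\kappa)<mj(\kappa)$.
\end{lemma}
\begin{proof}
  If $j$ fixes all ordinals up to $\alpha$, then it fixes all sets of rank at most
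  $\alpha$. This is an induction on rank, which is legitimate because
  $j\rest V_{\alpha+1}$ is a set. So $\kappa$ exists, $\kappa<j(\kappa)$, and $j$ fixes $V_\kappa$
  pointwise. Since $0$, $\omega$ and successors of fixed ordinals are fixed, $\kappa$ is a limit
  above $\omega$. If $f:x\to V_\kappa$ with $x\in V_\kappa$, then $j(f)=f$. The rank of $f$ is
  therefore fixed, and it is at most $\kappa$, so it is below $\kappa$. This settles $m=1$, and
  the general case follows by elementarity.
\end{proof}

\subsection{Candidate Space}

We combine Tait's saturated sets with set-theoretic values, as in Altenkirch's
$\Lambda$-sets~\cite{altenkirch}. Realizers $M,N$ are erased terms. They are hereditarily
finite, so every embedding fixes them.

Let $\SN$ be the set of strongly normalizing erased terms. A step $E[r]\to E[r']$ that
contracts the redex $r$ is \emph{safe} if the immediate subterms of $r$ are in $\SN$.
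In that case $E[r']\in\SN$ implies $E[r]\in\SN$. Indeed, an infinite reduction of $E[r]$
must eventually contract the residual of $r$, and it then reaches a reduct of $E[r']$.

A set $C\subseteq\SN$ is \emph{saturated} if it contains all neutral terms in $\SN$ and is
closed under safe expansion. Let $\sat(S)$ be the least saturated set containing
$S\subseteq\SN$. If $C$ is saturated and $E[x]\in\SN$, then $\{M\in\SN\mid E[M]\in C\}$ is
saturated. Hence, for such $C$ and $E$,
\begin{equation}\label{eq:sat}
  E[M]\in C\text{ for all }M\in S
  \quad\Longrightarrow\quad
  E[M]\in C\text{ for all }M\in\sat(S).
\end{equation}

\begin{definition}
  A \emph{semantic type} $X$ consists of a set $|X|$, a point $*_X\in|X|$, and a saturated
  set of \emph{realizers} for each $v\in|X|$. We write $M\Vdash_Xv$ if $M$ is a realizer
  of $v$.
\end{definition}
Every variable realizes every value. Let $X$ be a semantic type and $Y$ a function
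from $|X|$ to semantic types. We define the following semantic types.
\begin{itemize}
\item $\Pi(X,Y)$ has as values all functions $f$ on $|X|$ with $f(v)\in|Y(v)|$. Its point is
  $v\mapsto *_{Y(v)}$. We let $M\Vdash f$ if $M\,N\Vdash f(v)$ whenever $N\Vdash v$. This set
  is saturated; it lies in $\SN$ because $M\,x\Vdash f(*_X)$.
\item $\Sigma(X,Y)$ has as values the pairs $(v,w)$ with $w\in|Y(v)|$. Its point is
  $(*_X,*_{Y(*_X)})$. The realizers of $(v,w)$ are
  $\sat\{(M,N)\mid M\Vdash v,\ N\Vdash w\}$.
\item $\mathcal N$ has the values $\omega$ and the point $0$. The realizers of $0$ are
  $\sat\{0\}$, and those of $k+1$ are $\sat\{\suc\,M\mid M\Vdash k\}$.
\item $\mathcal O$ has the single value $\emptyset$, with realizers $\sat(\emptyset)$.
\item $\Wt(X,Y)$ has as values the well-founded trees. A tree is either the point
  $\emptyset$, or a pair $(v,g)$ where $v\in|X|$ and $g$ maps $|Y(v)|$ to trees. The
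  realizers of $\emptyset$ are $\sat(\emptyset)$. Those of $(v,g)$ are
  \[
    \sat\{\wsup(B,M,F)\mid B\,M\in\SN,\ M\Vdash v,\
      F\,N\Vdash g(y)\text{ whenever }N\Vdash y\}.
  \]
\item $\mathcal U_\delta$, for inaccessible $\delta$, has as values the semantic types in
  $V_\delta$. Its point is $\mathcal O$, and the realizers of every value are $\SN$.
\end{itemize}

\begin{lemma}\label{lem:closure}
  $|\mathcal U_\delta|$ contains $\mathcal N$, $\mathcal O$ and $\mathcal U_{\delta'}$ for
  inaccessible $\delta'<\delta$, and it is closed under $\Pi$, $\Sigma$ and $\Wt$.
\end{lemma}
\begin{proof}
  A family $Y:|X|\to|\mathcal U_\delta|$ with $X\in V_\delta$ is in $V_\delta$. Only $\Wt$
  needs a further argument. By induction, each tree is in $V_\delta$ and is determined by
  its set of labelled finite paths. These sets of paths form an element of $V_\delta$. The
  trees are its image under a function into $V_\delta$, so they form an element of $V_\delta$.
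\end{proof}
The same path argument shows that the trees form a set for arbitrary $X$ and $Y$. The
points spare us any use of choice.

\subsection{Evaluation}

An \emph{environment} $\rho$ is a finite function from variables to sets. We define a
partial evaluation $\intp t\rho$ by recursion on $t$:
\begin{align*}
  \intp{x^m}\rho &:= m(\rho(x)) &
  \intp{\Un_m}\rho &:= \mathcal U_{m(\kappa)}\\
  \intp{\lambda(x:A).t}\rho &:= \bigl(v\in|\intp A\rho|\mapsto\intp t\rho[x\mapsto v]\bigr) &
  \intp{t\ u}\rho &:= (\intp t\rho)(\intp u\rho)\\
  \intp{\Pi(x:A).B}\rho &:= \Pi(\intp A\rho,\intp{\lambda(x:A).B}\rho) &
  \intp{\abort(P,t)}\rho &:= *_{\intp P\rho}\\
  \intp{\wsup(B,u,f)}\rho &:= (\intp u\rho,\intp f\rho).
\end{align*}
The types $\Nat$ and $\bot$ denote $\mathcal N$ and $\mathcal O$. The formers $\Sigma$, $\Wt$,
pairing, $\pi_i$, $0$ and $\suc$ denote the corresponding operations. Writing $P,z,s$
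also for their values, the recursors denote $r(\intp t\rho)$, where $r$ is the partial
function defined by recursion as follows:
\begin{align*}
  \nrec:&& r(0)&:=z & r(k+1)&:=s(k)(r(k)),\\
  \wrec:&& r(\emptyset)&:=*_{P(\emptyset)} & r((v,g))&:=s(v)(g)(r\circ g).
\end{align*}
All clauses are strict. Every subterm must have a value, and under a binder it must
have one for every $v$. Types must denote semantic types, and functions may be applied
only to elements of their domains. For $\wsup(B,u,f)$ we also require that $\intp f\rho$
be a function with domain $|\intp{B\,u}\rho|$. The value of a term depends only on the
values of its free variables.

The next lemma explains the operation $\ap$ on annotations.

\begin{lemma}[Naturality]\label{lem:nat}
  For every set $R$ of environments, the partial function $\intp t\rest R$ is a set, and
  \[
    a(\intp t\rest R)=\intp{a\ap t}\rest a(R).
  \]
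\end{lemma}
\begin{proof}
  By induction on $t$.
  \begin{itemize}[label=Case]
  \item $t=x^m$. Let $g:=m\rest\{\rho(x)\mid\rho\in R\}$, a set by amenability. Then
    $\intp t\rest R$ is $\rho\mapsto g(\rho(x))$. Its image under $a$ is
    $\rho\mapsto a(g)(\rho(x))$ on $a(R)$, and $a(g)$ is a restriction of $a\ap m$ by
    \eqref{eq:ap}.
  \item $t=\Un_m$. We have $a(\mathcal U_{m(\kappa)})=\mathcal U_{am(\kappa)}$.
  \item $t=\lambda(x:A).u$. By the induction hypothesis for $A$, we have a set
    $R':=\{\rho[x\mapsto v]\mid\rho\in R,\ v\in|\intp A\rho|\}$, and $a(R')$ is obtained in the
    same way from $a(R)$ and $a\ap A$. Now $\intp t\rest R$ is defined by an $\in$-formula
    from the sets $R$, $\intp A\rest R$ and $\intp u\rest R'$. So it is a set by Replacement.
    The equation follows from elementarity and the induction hypotheses.
  \end{itemize}
  The case of $\Pi$ is the same. In all other cases, $\intp t\rest R$ is defined by an
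  $\in$-formula from $R$ and the restrictions to $R$ for the immediate subterms.
\end{proof}

\begin{lemma}\label{lem:semsubst}
  Suppose that $\intp u\rho$ is defined. Then
  \begin{enumerate}
  \item $\intp{a\cdot u}\rho=a(\intp u\rho)$;
  \item $\intp{t[u/x]}\rho=\intp t\rho[x\mapsto\intp u\rho]$, if either side is defined;
  \item if $u\to u'$, then $\intp{u'}\rho=\intp u\rho$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $\rho'$ agree with $\rho$ on $X$ and with $a\circ\rho$ elsewhere. Induction on $s$
  shows that $\intp{s\{a/X\}}\rho$ and $\intp{a\ap s}\rho'$ agree for every term $s$; at a variable
  outside $X$ this is the law $am=(a\ap m)a$. Hence
  $\intp{a\cdot u}\rho=\intp{a\ap u}(a\circ\rho)$. Since $a\circ\rho=a(\rho)$, we conclude by
  Lemma~\ref{lem:nat} with $R=\{\rho\}$.

  (2) By induction on $t$. The case $t=x^m$ is (1).

  (3) Evaluation is compositional, so it suffices to consider a redex at the root. For a
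  $\beta$-redex, definedness says that the argument lies in the domain of the
  abstraction, and we apply (2). The other rules restate the defining equations. In
  the rule for $\wrec$, the condition on $\wsup$ ensures that the new abstraction denotes
  $r\circ g$.
\end{proof}

\subsection{Fundamental Theorem}

Let $\gamma$ be a substitution of erased terms. We write $(\rho,\gamma)\vDash\Gamma$ if, for each
$x:A\in\Gamma$, the value $\intp A\rho$ is a semantic type in which $\gamma(x)\Vdash\rho(x)$.

\begin{theorem}[Fundamental]\label{thm:fund}
  If $\Gamma\vdash t:A$, then $\WA$ proves the following. Whenever $(\rho,\gamma)\vDash\Gamma$,
  the value $\intp A\rho$ is a semantic type, $\intp t\rho$ is one of its values, and
  $\er t\gamma\Vdash\intp t\rho$.
\end{theorem}
\begin{proof}
  By induction on the derivation. Write $\hat t$ for $\er t\gamma$. For a premise under a
  binder $x:A$, we may extend $(\rho,\gamma)$ by any value $v$ and the realizer $x$. So the
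  body has a value for every $v$. Taking $v$ to be the point shows that the erased body
  is in $\SN$.
  \begin{itemize}[label=Case]
  \item $x^m:m\cdot A$. We know $\gamma(x)\Vdash_{\intp A\rho}\rho(x)$. Apply the embedding $m$,
    which fixes $\gamma(x)$. We get $\gamma(x)\Vdash_{m(\intp A\rho)}m(\rho(x))$, and
    $m(\intp A\rho)=\intp{m\cdot A}\rho$ by Lemma~\ref{lem:semsubst}(1).
  \item conversion. Both types have values by the induction hypothesis. They have a
    common reduct by Lemma~\ref{lem:cr}, so the values agree by
    Lemma~\ref{lem:semsubst}(3).
  \item type formation and cumulativity. The values lie in the required universes by
    Lemmas~\ref{lem:crit} and~\ref{lem:closure}. The realizers are in $\SN$ because their
    immediate subterms are.
  \item abstraction. Let $N\Vdash v$. Then $(\lambda(x:\hat A).\hat t)\,N$ reduces by a safe
    step to $\er t\gamma[x\mapsto N]$, which realizes $\intp t\rho[x\mapsto v]$.
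  \item application. Use the definition of $\Pi(X,Y)$ and Lemma~\ref{lem:semsubst}(2).
  \item pairs, $0$, $\suc$ and $\wsup$. These hold by definition. For $\wsup(B,u,f)$, note
    that $\hat B\,\hat u$ realizes a value of a universe, so it is in $\SN$.
  \item $\wrec(P,s,t)$. We show by induction on the tree $w$ that $r(w)\in|P(w)|$, and
    that $\wrec(\hat P,\hat s,M)\Vdash r(w)$ whenever $M\Vdash w$. This is an $\in$-formula in
    the values $P$ and $s$, so induction is available. For $w=\emptyset$ it follows from
    \eqref{eq:sat}. Let $w=(v,g)$. The type of $s$ and the induction hypothesis give
    $r(w)\in|P(w)|$. By \eqref{eq:sat} we may assume that $M$ is a generator
    $\wsup(B',M',F)$. Put $L:=\lambda(y:B'M').\wrec(\hat P,\hat s,F\,y)$. Its annotation is in
    $\SN$, so $L\Vdash r\circ g$ as in the case of abstraction. Hence
    $\hat s\,M'F\,L\Vdash r(w)$, and $\wrec(\hat P,\hat s,M)$ reduces to this term by a safe
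    step.
  \item $\nrec$, $\pi_i$ and $\abort$. For $\nrec$, argue in the same way by induction on
    $\omega$. For $\pi_i$, use \eqref{eq:sat} and one safe step. For $\abort$, use
    \eqref{eq:sat} with $S=\emptyset$. \qedhere
  \end{itemize}
\end{proof}

\begin{corollary}\label{cor:upper}
  If $\Gamma\vdash t:A$, then $\WA$ proves $\er t\in\SN$. If $\TT$ is inconsistent, then so is
  $\WA$.
\end{corollary}
\begin{proof}
  Let $\gamma$ be the identity, and let $\rho$ send each variable of $\Gamma$ in turn to the
  point of its type. Theorem~\ref{thm:fund}, applied to the entries of $\Gamma$ and then to
  $t$, gives the first claim. If $t$ is a closed term of type $\bot$, then $\WA$ proves
  $\er t\in\sat(\emptyset)$. But every member of $\sat(\emptyset)$ reduces to a neutral term, and
  so has a free variable.
\end{proof}

\section{Interpreting the Wholeness Axiom}

In this section, we go the other way. We first interpret a weak classical theory of
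sets in $\TT$, and then find a model of $\WA$ inside any of its models.

\subsection{Sets as Trees}

The first-order theory $\mathsf S$ has sorts $\Vs_0,\Vs_1,\dots$, each with relations $=$
and $\in$. It has function symbols $\iota,j:\Vs_i\to\Vs_{i+1}$ for each $i$, and a constant
$K$ of sort $\Vs_1$. Its axioms are the following.
\begin{enumerate}[label=(S\arabic*)]
\item Each sort satisfies the equality axioms, extensionality, and $\in$-induction for all
  formulas.
\item The map $\iota$ preserves and reflects $=$ and $\in$. Every member of $\iota x$ has the
  form $\iota y$. Also $j\iota x=\iota jx$.
\item $\Vs_i$ satisfies separation for every formula that involves no sort above $\Vs_i$
  and whose quantifiers over $\Vs_i$ are bounded.
\item \emph{Transfer}: $\varphi(\vec x)\leftrightarrow\varphi^+(j\vec x)$, where $\varphi$ contains neither
  $j$ nor $K$, and $\varphi^+$ raises all sorts by one.
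\item The members of $K$ are exactly the sets $\iota x$ such that $jx=\iota x$ and
  $\iota x\subseteq K$.
\end{enumerate}
There is no power set, replacement or infinity among them.

\begin{lemma}\label{lem:interp}
  $\mathsf S$ has an interpretation in $\TT$, with falsity interpreted by $\bot$, under which
  every theorem is inhabited.
\end{lemma}
\begin{proof}
  Call a type $P$ \emph{stable} if $\neg\neg P\to P$ is inhabited, where $\neg P:=P\to\bot$.
  Interpret $\to$ and $\forall$ by $\Pi$, and define the other connectives and $\exists$ from these
  and $\bot$ in the classical way. If the atoms are stable, then all formulas are stable
  and classical logic is valid.

  We use Aczel's sets as trees~\cite{aczel}, with these connectives. Let
  $\Vs_0:=\Wt(\Se_0,\lambda(A:\Se_0).A)$, a type in $\Se_1$. We omit the first argument of
  $\wsup$. By $\wrec$, define $\idx\,\wsup(A,f):=A$ and $\el\,\wsup(A,f):=f$, and then
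  \begin{align*}
    (\wsup(A,f)=y)&:=(\forall p:A.\,\exists q:\idx\,y.\ f\,p=\el\,y\,q)\wedge
                     (\forall q:\idx\,y.\,\exists p:A.\ f\,p=\el\,y\,q),\\
    (x\in y)&:=\exists q:\idx\,y.\ x=\el\,y\,q,\\
    \iota\,\wsup(A,f)&:=\wsup(A,\lambda(p:A).\,\iota(f\,p)).
  \end{align*}
  The two relations are stable and take values in $\Se_0$. The map $\iota$ has type
  $\Vs_0\to j\cdot\Vs_0$ by cumulativity. All of these are closed terms. We obtain their
  versions at sort $\Vs_i$ by applying $j^i\cdot(-)$, as Lemma~\ref{lem:struct}(1) allows.
  The symbol $j$ is interpreted by $\lambda(x:\Vs_i).x^j$.

  (S4) Let $P$ be the type that interprets $\varphi(\vec x)$. Since $j\ap1=1$ and
  $j\cdot\bot=\bot$, the type $j\cdot P$ interprets $\varphi^+(j\vec x)$, up to conversion. So
  $\lambda(p:P).p^j$ proves one implication. The other follows from this implication for
  $\neg\varphi$, by stability.

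  (S1) and (S2) As in~\cite{aczel}, induction on trees shows that $=$ is an equivalence
  relation and that $\iota$ preserves and reflects it. Unfolding the definitions shows that
  $\in$ respects $=$, and gives extensionality and the statements about $\iota$ and $\in$. The
  map $j$ respects $=$ by (S4). Thus all formulas respect $=$, and $\wrec$ yields
  $\in$-induction. The terms $j\iota x$ and $\iota jx$ are convertible.

  (S3) A bounded quantifier $\forall y\in x.\,\psi(y)$ is equivalent to
  $\forall q:\idx\,x.\,\psi(\el\,x\,q)$, and the sorts below $\Vs_i$ are types in $\Se_i$. So the
  given formula is equivalent to a predicate $Q:\Vs_i\to\Se_i$. The required subset of $x$
  has the index type $\Sigma(\idx\,x,\lambda q.\,Q(\el\,x\,q))$ and the elements
  $\el\,x\,(\pi_1c)$.

  (S5) Define $\Fix:\Vs_0\to\Se_1$ by recursion, and then $K$:
  \begin{align*}
    \Fix\,\wsup(A,f)&:=\bigl(j\,\wsup(A,f)=\iota\,\wsup(A,f)\bigr)\wedge\forall p:A.\ \Fix(f\,p),\\
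    K&:=\wsup(\Sigma(\Vs_0,\Fix),\ \lambda c.\,\iota(\pi_1c)).
  \end{align*}
  The predicate $\Fix$ is stable, and it respects $=$ by induction on trees. Hence
  $\iota x\in K$ is equivalent to $\Fix\,x$, and (S5) restates the definition of $\Fix$.
\end{proof}

\subsection{The Critical Set}\label{sec:critical}

Fix a model of $\mathsf S$. By (S2) we may treat each $\iota$ as the inclusion of a transitive
part, and $j$ as a single map on the union of the sorts. Bounded formulas mean the same
in all sorts, and $j$ preserves them by transfer. In particular, for bounded $\varphi$,
\[
  j\{y\in x\mid\varphi(y,\vec p)\}=\{y\in jx\mid\varphi(y,j\vec p)\}.
\]
Put $K_n:=j^nK$. By (S5), $K$ is transitive and $j$ fixes its members. So each $K_n$ is
transitive, and $K$ is an elementary substructure of $K_1$.

\begin{lemma}\label{lem:K}
  Let $z$ be a set of any sort.
  \begin{enumerate}
  \item If $z\subseteq K$ and $jz\subseteq K$, then $z\in K$.
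  \item If $z\subseteq x\in K_n$, then $z\in K_n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) For $y\in K$ we have $y\in z$ iff $y=jy\in jz$. So $jz=z$. If $z$ lies in
  $\Vs_{i+1}$, then so does $jz$, and transfer shows that $z$ lies in $\Vs_i$. Hence $z$
  lies in $\Vs_0$, and (S5) applies.

  (2) For $n=0$ we have $jz\subseteq jx=x\subseteq K$, so (1) applies. For each sort of $z$, this
  is a statement about the parameter $K$. Transferring it $n$ times gives the claim.
\end{proof}

\begin{lemma}\label{lem:zf}
  $K$ is a model of $\mathsf{ZF}$, and $K\in K_1$.
\end{lemma}
\begin{proof}
  Extensionality and foundation follow from (S1) and transitivity. Separation follows
  from (S3) and Lemma~\ref{lem:K}(2). Each remaining axiom asks that a set
  $z=\{y\in K\mid K\models\psi(y)\}$, with parameters in $K$, belong to $K$. This set exists by
  (S3), and $jz=\{y\in K_1\mid K_1\models\psi(y)\}$. By Lemma~\ref{lem:K}(1), it suffices to
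  show that every $y$ satisfying $\psi$ in $K_1$ is in $K$.
  \begin{itemize}[label=Case]
  \item empty set, pairing and union. This holds because the parameters are in the
    transitive set $K$.
  \item power set of $x$. This is Lemma~\ref{lem:K}(2).
  \item replacement, for a formula $\varphi(u,y)$ that is functional on $x$ in $K$. It is also
    functional on $x$ in $K_1$. For $u\in x$, the witness in $K$ is a witness in $K_1$, and
    hence the only one.
  \item infinity. Let $\psi(y)$ say that $y$ is an ordinal, and that $y$ and all its members
    are zero or successors. Every such $y$ is in $K$ by $\in$-induction, since $K$ contains
    $\emptyset$ and is closed under successor.
  \end{itemize}
  Let $O$ be the set of ordinals of $K$. Then $O\notin K$, since otherwise $O\in O$. By
  Lemma~\ref{lem:K}(1) there is $\alpha\in jO$ with $\alpha\notin K$. This $\alpha$ is an ordinal of
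  $K_1$, which is also a model of $\mathsf{ZF}$. As $K$ is transitive, $\alpha$ is above all
  ordinals of $K$. Members of $K$ have the same rank in $K$ and in $K_1$. So $K$ is a subset
  of the set $V_\alpha$ of $K_1$, and $K\in K_1$ by Lemma~\ref{lem:K}(2).
\end{proof}

\begin{theorem}\label{thm:lower}
  The structure $N:=\bigcup_nK_n$, with the map $j$, is a model of $\WA$, and $K$ is an
  elementary substructure of $(N,\in)$.
\end{theorem}
\begin{proof}
  By transfer, $K_n\in K_{n+1}$ and the $K_n$ form an elementary chain. So $N$ satisfies
  $\mathsf{ZF}$ and each $K_n$ is elementary in $N$. Also by transfer, $j$ is an elementary map
  from $K_n$ to $K_{n+1}$, and hence from $N$ to $N$. It moves $K$, because $K\in jK$.

  For amenability, use (S3) in $\Vs_{n+2}$ to form
  \[
    e:=\{p\in K_{n+1}\mid\exists x:\Vs_n.\ x\in K_n\wedge p=\langle x,jx\rangle\}.
  \]
  All members of $K_n$ lie in $\Vs_n$, so $e$ is the graph of $j\rest K_n$. Since
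  $e\subseteq K_{n+1}\in K_{n+2}$, Lemma~\ref{lem:K}(2) gives $e\in N$. Every $x\in N$ is a subset
  of some $K_n$, so $j\rest x\in N$.
\end{proof}

\subsection{Numerical Shifts}

If shifts are natural numbers and are left unchanged on bound variables, we obtain the
LD-monoid $(\mathbb N,+)$ with $a\ap b=b$. This is the direct extension of displacement to
bound variables.

\begin{theorem}\label{thm:naive}
  Over any LD-monoid in which $j\ap j=j$, the type theory is inconsistent.
\end{theorem}
\begin{proof}
  Now $j\cdot\lambda(x:\Vs_i).x^j=\lambda(x:\Vs_{i+1}).x^j$. So the proof of (S4) also applies
  to formulas containing $j$, and the type theory interprets $\mathsf S$ with this stronger
  transfer. That theory has no model. Indeed, $j$ fixes every member of $K$, so by
  transfer it fixes every member of $jK$. But $K\in jK$ by Lemma~\ref{lem:zf}. Hence $jK=K$
  and $K\in K$.
\end{proof}

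\section{Consistency and Normalization}

We now combine the two interpretations.

\begin{theorem}[Consistency]\label{thm:con}
  $\TT$ is consistent if and only if $\WA$ is consistent.
\end{theorem}
\begin{proof}
  If $\TT$ is consistent, then so is $\mathsf S$ by Lemma~\ref{lem:interp}. Hence $\mathsf S$
  has a model, and so does $\WA$ by Theorem~\ref{thm:lower}. The converse is
  Corollary~\ref{cor:upper}.
\end{proof}

A theory is \emph{$1$-consistent} if all $\Sigma^0_1$ sentences that it proves are true.

\begin{theorem}[Normalization]\label{thm:sn}
  The following are equivalent.
  \begin{enumerate}
  \item $\WA$ is $1$-consistent.
  \item Every well-typed term of $\TT$ is strongly normalizing.
  \item Every well-typed term of $\TT$ has a normal form.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Reduction is finitely branching, so $\er t\in\SN$ is a $\Sigma^0_1$ sentence. Thus (1)
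  implies (2) by Corollary~\ref{cor:upper}, and (2) clearly implies (3).

  Assume (3), and suppose that $\WA$ proves $\exists k.\,f(k)=0$, where $f$ is primitive
  recursive. By Theorem~\ref{thm:lower}, this sentence holds in $K$ in every model of
  $\mathsf S$. So $\mathsf S$ proves its relativization to $K$, which is therefore inhabited in
  $\TT$. We take the natural numbers of $K$ to be the Zermelo numerals
  $\emptyset,\{\emptyset\},\{\{\emptyset\}\},\dots$.

  By $\nrec$, define closed terms $F:\Nat\to\Nat$, $\nu:\Nat\to\Vs_0$ and $Z:\Nat\to\Se_0$. The
  term $F$ follows the recursion equations of $f$, and
  \[
    \nu\,0\approx\wsup(\bot,\lambda p.\,\abort(\Vs_0,p)),\qquad
    \nu(\suc\,k)\approx\wsup(\Nat,\lambda p.\,\nu\,k),\qquad
    Z\,0\approx\Nat,\qquad Z(\suc\,k)\approx\bot .
  \]
  We reason classically inside $\TT$, as in Lemma~\ref{lem:interp}. By $\in$-induction, every
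  natural number of $K$ equals some $\nu\,k$. By induction on $\Nat$, following the
  definition of $f$, each $\nu\,k$ is a natural number of $K$, and $f$ as computed in $K$ sends
  it to $\nu(F\,k)$. By cases on $F\,k$, if $\nu(F\,k)$ is empty then $\neg\neg Z(F\,k)$. We
  therefore obtain a term of type $\bot$ in the context
  \[
    h:\Pi(k:\Nat).\,Z(F\,k)\to\bot .
  \]
  By (3) and Lemma~\ref{lem:sr}, there is a normal neutral term of type $\bot$ in this
  context. Choose a smallest normal neutral term of type $\bot$ or $\Nat$ in this context.
  Its head is some $h^m$. By the type of $h^m$, it has a subterm $h^m\,u\,p$ with $u:\Nat$ and
  $p:(m\cdot Z)((m\cdot F)\,u)$. By minimality and Lemma~\ref{lem:sr}, $u$ is the numeral of
  some $k$. Shifts do not change erasures, so the type of $p$ reduces to $\bot$ if
  $f(k)\neq0$. In that case $p$ is neutral, contrary to minimality. Hence $f(k)=0$, which
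  proves (1).
\end{proof}

A \emph{rank-into-rank embedding} is a nontrivial elementary map $j:V_\lambda\to V_\lambda$,
where $\lambda$ is the supremum of the iterated images of its critical point.

\begin{corollary}\label{cor:main}
  \leavevmode
  \begin{enumerate}
  \item Suppose that there is a rank-into-rank embedding. Then $\TT$ is consistent and
    strongly normalizing, every closed term of type $\Nat$ reduces to a numeral, and
    conversion between well-typed terms is decidable.
  \item If $\mathsf{ZFC}$ with a measurable cardinal is consistent, then it proves neither
    the consistency nor the normalization of $\TT$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  (1) The structure $(V_\lambda,\in,j)$ is a transitive model of
  $\WA$~\cite{corazza,hamkins}, so this theory is $1$-consistent. Apply
  Theorems~\ref{thm:con} and~\ref{thm:sn}, and Lemma~\ref{lem:sr}. By confluence, two
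  well-typed terms are convertible exactly when their normal forms agree. To compare the
  annotations we use the theorem of Laver and Dehornoy that the free LD-monoid on one
  generator has a decidable word problem~\cite{laver,dehornoy}.

  (2) In $\WA$, the class $D:=\{X\subseteq\kappa\mid\kappa\in jX\}$ is a set by amenability. By
  elementarity it is a nonprincipal $\kappa$-complete ultrafilter. So $L[D]$ satisfies
  $\mathsf{ZFC}$ with a measurable cardinal. By Theorems~\ref{thm:con} and~\ref{thm:sn}, each
  of the two statements thus implies the consistency of that theory, provably in
  $\mathsf{ZF}$. The claim follows from G\"odel's second incompleteness theorem.
\end{proof}

\end{document}
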